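\documentclass{amsproc}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The range of the Assouad dimension]{The exact range of the Assouad dimensions of measures with specified support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set of upper Assouad dimensions of the measures whose support is a given infinite, complete, doubling metric space $X$. It is $\{0,\infty\}$, $(\dim_AX,\infty]$ or $[\dim_AX,\infty]$, and each case is characterized geometrically. In particular, $\dim_AX$ is attained by a measure if and only if the mean porous subsets of $X$ obey a dimension bound of Koskela--Rohde type. We also show that the lower Assouad dimension of a compact subset of $\mathbb{R}$ need not be attained, which answers a question of K\"aenm\"aki and Lehrb\"ack.
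\end{abstract}

\maketitle

\section{Introduction}

The upper Assouad (or regularity) dimension of a measure, $\dim_A\mu$, describes the fastest rate at which the mass of a ball can fall as its radius shrinks. It is finite exactly when $\mu$ is doubling, and it is never less than the upper Assouad dimension of the support. By the theorem of Vol'berg and Konyagin \cite{VK}, extended from compact to complete spaces by Luukkainen and Saksman \cite{LS}, the dimension $\dim_AX$ of a complete doubling space $X$ is the infimum of $\dim_A\mu$ over the measures with support $X$.

Hare, Mendivil and Zuberman \cite{HMZ} proved that if $X\subseteq\mathbb{R}$ is compact and $\dim_AX>0$, then every $D>\dim_AX$ is the dimension of such a measure. They also found a set for which only $0$ and $\infty$ occur. Suomala \cite{Su} extended their theorem to complete metric spaces with $0<\dim_AX<\infty$. Two things are left undecided by these results: the spaces of dimension zero, and the endpoint $D=\dim_AX$. The endpoint is attained in Ahlfors regular spaces. It is not attained in an example from \cite{VK}, nor in a class of inhomogeneous self-similar sets studied by K\"aenm\"aki and Lehrb\"ack \cite{KL}. We know of no earlier necessary and sufficient condition.

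In this paper we settle both, and so determine the whole range for every complete doubling space (Theorem \ref{main}). If $X$ is infinite, the range is $\{0,\infty\}$ when the nonempty annuli of $X$ have density zero among the scales, and otherwise it contains $(\dim_AX,\infty]$. This part stays close to the ideas of \cite{HMZ} and \cite{Su}. The principal new result concerns the endpoint. Koskela and Rohde \cite{KR} showed that a subset of $\mathbb{R}^n$ with holes of relative size $\alpha$ at a proportion $\eta$ of the scales has dimension at most $n-c\eta\alpha^n$; see \cite{JJ} for Ahlfors regular spaces. We prove that $s=\dim_AX$ is attained if and only if, for each $t>s$, a bound $s-c\eta\alpha^t$ of this kind holds in $X$, with $\eta$ the mean number of holes per scale. To produce the measure we first work on trees of nested cubes and then take a geometric mean over random trees, a device used for Muckenhoupt weights by Pipher, Ward and Xiao \cite{PWX}.

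In the last section we prescribe the upper and lower dimensions simultaneously in complete doubling spaces, as was done on the line in \cite{HMZ}. We also construct a compact $X\subseteq\mathbb{R}$ such that $\dim_L\mu<\dim_LX$ for every measure with support $X$. The existence of such a space was left open in \cite{KL}.

\section{Definitions}

Throughout, $(X,d)$ is a nonempty complete metric space with a base point $x_0$, and $B(x,r)$ is the open ball in $X$. A set is $r$-separated if its distinct points are at distance at least $r$, and $N_r(E)$ is the largest cardinality of an $r$-separated subset of $E$. Measures are Borel and finite on bounded sets. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points and scales involved, and $A\approx B$ if $A\lesssim B\lesssim A$.

\begin{definition}
Let $\mu$ have support $X$. The upper Assouad dimensions $\dim_AX$ and $\dim_A\mu$ are the infima of the $t\ge0$ for which, respectively,
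\[
N_r(B(x,R))\lesssim\Big(\frac Rr\Big)^t\qquad\text{and}\qquad\frac{\mu(B(x,R))}{\mu(B(x,r))}\lesssim\Big(\frac Rr\Big)^t
\]
for all $x\in X$ and $0<r<R<\infty$. The lower Assouad dimensions $\dim_LX$ and $\dim_L\mu$ are the suprema of the $t\ge0$ for which the reverse inequalities hold for all $x\in X$ and $0<r<R<\diam X$. We put
\[
\mathcal{A}(X)=\{\dim_A\mu:\mu\text{ has support }X\}.
\]
\end{definition}

For compact $X$ only small $R$ matter, so these are the dimensions used in \cite{HMZ}. If $\dim_AX=\infty$, then every measure with support $X$ has infinite upper dimension. We therefore assume from now on that $X$ is doubling, that is,
\[
s:=\dim_AX<\infty.
\]
Closed bounded subsets of $X$ are then compact, and by \cite{VK,LS},
\begin{equation}\label{VK}
\inf\mathcal{A}(X)=s.
\end{equation}

Two geometric quantities will determine $\mathcal{A}(X)$. The first is an intrinsic form of the proportionality constant of \cite{HMZ}.

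\begin{definition}
An integer $i$ is \textbf{occupied} at $x\in X$ if some $z\in X$ satisfies $2^{-i-1}\le d(x,z)<2^{-i}$. Set
\[
\zeta(X)=\limsup_{m\to\infty}\frac1m\max_{x\in X,\,k\in\mathbb{Z}}\#\{i:k\le i<k+m,\ i\text{ is occupied at }x\}.
\]
\end{definition}

The second measures how large a subset of $X$ can be if it has many holes.

\begin{definition}
Let $0<\alpha<1$ and $\eta>0$. For $F\subseteq X$, let $H_\alpha(F,y,\rho)$ be the largest number of pairwise disjoint balls of radius $\alpha\rho$ which are centred in $B(y,\rho)$ and do not meet $F$. Such balls are called \textbf{holes}.

For $k\in\mathbb{Z}$ and $m\in\mathbb{N}$, a \textbf{$(k,m)$-set} is a nonempty $2^{-k-m}$-separated set $F\subseteq X$ of diameter at most $2^{-k}$. It is \textbf{$(\alpha,\eta)$-porous} if
\[
\frac1m\sum_{i=k}^{k+m-1}H_\alpha(F,y,2^{-i})\ge\eta\qquad\text{for all }y\in F.
\]
Let $M_m(\alpha,\eta)$ be the largest cardinality of an $(\alpha,\eta)$-porous $(k,m)$-set, over all $k$, or $0$ if there is none. With $\log0=-\infty$, put
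\[
\dim_{\alpha,\eta}X=\limsup_{m\to\infty}\frac{\log_2M_m(\alpha,\eta)}{m}.
\]
We say that $X$ has \textbf{property (P)} if for every $t>s$ there is $c_t>0$ such that
\begin{equation}\label{P}
\dim_{\alpha,\eta}X\le s-c_t\,\eta\,\alpha^t\qquad\text{for all }0<\alpha<1\text{ and }\eta>0.
\end{equation}
\end{definition}

The holes are balls of $X$, so porosity is always relative to $X$. The bound $\dim_{\alpha,\eta}X\le s$ holds in every space.

\begin{example}\label{zero}
If $s=0$ and $\zeta=\zeta(X)>0$, as for $X=\{0\}\cup\{2^{-n}:n\in\mathbb{N}\}$, then (P) fails. Indeed, $H_{1/2}(\{x\},x,2^{-i})\ge1$ whenever $i$ is occupied at $x$, so singletons show that $\dim_{1/2,\zeta/2}X\ge0$.
\end{example}

\section{Upper Assouad Dimension}

We first describe the cubes that will be used. They are a random version of the nested cubes of \cite{KRS}, in the spirit of \cite{HK}. The construction is short, so we give it in full.

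\textbf{Random cubes:} Fix $\delta=2^{-7}$ and, for each $k\in\mathbb{Z}$, a maximal $\delta^k$-separated set $X_k\subseteq X$. Let $\omega=(\omega_{k,x})_{k\in\mathbb{Z},\,x\in X_k}$ be independent and uniformly distributed on $\{0,1\}$. For $z\in X$, let $\pi_kz$ be the point $x\in X_k$ which minimizes
\[
d(z,x)+\tfrac14\omega_{k,x}\delta^k,
\]
ties being broken by a fixed ordering of $X_k$. Then $d(z,\pi_kz)<\frac54\delta^k$, and $\pi_kz=x$ whenever $x\in X_k$ and $d(z,x)<\frac38\delta^k$.

Fix a finest level $n\in\mathbb{N}$ and put $\Pi_k=\pi_k\circ\pi_{k+1}\circ\dots\circ\pi_n$ for $k\le n$. Summing a geometric series gives $d(z,\Pi_kz)<\frac43\delta^k$. For $x\in X_k$ we call $Q=\Pi_k^{-1}(x)$ a \textbf{cube} of \textbf{level} $k$ with \textbf{centre} $x_Q=x$. Cubes of different levels are regarded as distinct.

Properties. (i) The cubes of each level partition $X$, and each cube of level $k<n$ is a union of cubes of level $k+1$, its \textbf{children}.

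(ii) Since $\frac13+\frac43\delta<\frac38$, a cube $Q$ of level $k$ satisfies
\[
B(x_Q,\tfrac13\delta^k)\subseteq Q\subseteq B(x_Q,\tfrac43\delta^k).
\]

\begin{lemma}\label{coalesce}
There is $q=q(X)\in(0,1)$ such that if $k\le n$ and $d(z,z')\le\delta^k$, then $\mathbb{P}(\Pi_{k-r}z\ne\Pi_{k-r}z')\le(1-q)^r$ for all integers $r\ge0$.
\end{lemma}

\begin{proof}
For $i<k$, let $x$ be a point of $X_i$ nearest to $z$. Let $\Omega_i$ be the event that $\omega_{i,x}=0$ and $\omega_{i,x'}=1$ for all other $x'\in X_i\cap B(z,2\delta^i)$. These events are independent and, as $X$ is doubling, their probabilities are at least some $q>0$. The map $\pi_i$ sends $B(z,3\delta^{i+1})$ into $B(z,2\delta^i)$, and $6\delta<\frac14$. Hence on $\Omega_i$ it sends all of $B(z,3\delta^{i+1})$ to $x$. This ball contains $\Pi_{i+1}z$ and $\Pi_{i+1}z'$. So on $\Omega_i$ the points $z,z'$ share a cube at level $i$, and therefore at all coarser levels. Apply this with $k-r\le i<k$.
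\end{proof}

Our main result is the following. For finite $X$ it is clear that $\mathcal{A}(X)=\{0\}$.

\begin{theorem}\label{main}
Let $X$ be an infinite complete metric space with $s=\dim_AX<\infty$. There is a measure $\mu$ with support $X$ and $\dim_A\mu=s$ if and only if $X$ has property (P). Moreover,
\[
\mathcal{A}(X)=\begin{cases}
\{0,\infty\}&\text{if }\zeta(X)=0,\\
[s,\infty]&\text{if }\zeta(X)>0\text{ and (P) holds},\\
(s,\infty]&\text{if }\zeta(X)>0\text{ and (P) fails}.
\end{cases}
\]
In the first case $s=0$, and in the second $s>0$.
\end{theorem}

The two easier steps are the values above $s$ and the necessity of (P), and we begin with these. For the first we follow Suomala \cite{Su} in using a family of measures whose dimension varies continuously.

\begin{lemma}\label{tilt}
If $\zeta=\zeta(X)>0$, then $(s,\infty)\subseteq\mathcal{A}(X)$.
\end{lemma}

\begin{proof}
Let $s<D<\infty$. By \eqref{VK} there is $\mu$ with support $X$ and $\dim_A\mu<D$. Let $T(x,k)$ be the sum of $\mu(B(x,2^{-i}))$ over the $i\ge k$ occupied at $x$. For each such $i$, the annulus $B(x,2^{-i+1})\setminus B(x,2^{-i-2})$ contains a ball of radius $2^{-i-2}$, so its measure is comparable to $\mu(B(x,2^{-i}))$. No point lies in more than three of these annuli. Thus $T(x,k)\lesssim\mu(B(x,2^{-k}))$. It follows that for some constant $\theta<1$,
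\begin{equation}\label{tail}
T(x,k+1)\le\theta\,T(x,k)\qquad\text{whenever $k$ is occupied at }x.
\end{equation}

Choose points $x_j$ and disjoint finite intervals $I_j\subseteq\mathbb{Z}$, $j\ge1$, so that at least $\max(2j,\frac\zeta3\#I_j)$ elements of $I_j$ are occupied at $x_j$. To find $I_j$, take a very long interval of which a proportion at least $\frac34\zeta$ is occupied at some point, delete a fixed interval containing $I_1,\dots,I_{j-1}$, and keep the remaining piece with the most occupied elements. Let $J_j$ consist of the elements of $I_j$ occupied at $x_j$, except the $j$ smallest. Then $\#J_j\ge\frac\zeta6\#I_j$. Define $\phi_i(z)=(1-2^id(z,x_j))_+$ for $i\in J_j$, and $\phi_i=0$ if $i$ is in no $J_j$.

We claim that for every ball $B=B(x,2^{-k})$,
\begin{equation}\label{carleson}
\sum_{i\ge k}\int_B\phi_i\,d\mu\lesssim\mu(B).
\end{equation}
Only those $j$ with $d(x,x_j)<2^{-k+1}$ contribute, and for them $T(x_j,k)\lesssim\mu(B)$. At most one $I_j$ contains $k$, and it contributes at most $T(x_j,k)$. By \eqref{tail}, each $I_j$ to the right of $k$ contributes at most $\theta^jT(x_j,k)$. This proves the claim.

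Define $S_0=\sum_{i<0}(\phi_i-\phi_i(x_0))$ and $S_{k+1}-S_k=\phi_k$ for all $k\in\mathbb{Z}$. Each $S_k$ is $2^k$-Lipschitz. Let $S=\lim_{k\to\infty}S_k$ and $\mu_\tau=2^{-\tau S}\mu$ for $\tau\ge0$. By \eqref{carleson} and Jensen's inequality, the $\mu$-average of $2^{-\tau(S-S_k)}$ over $B$ lies between a positive constant and $1$. Hence $\mu_\tau(B)\approx2^{-\tau S_k(x)}\mu(B)$, with constants depending on $\tau$. So $\mu_\tau$ has support $X$, and
\[
\frac{\mu_\tau(B(x,2^{-k}))}{\mu_\tau(B(x,2^{-k-m}))}\approx2^{\tau\sum_{i=k}^{k+m-1}\phi_i(x)}\,\frac{\mu(B(x,2^{-k}))}{\mu(B(x,2^{-k-m}))}.
\]
Since $0\le\phi_i\le1$, the function $\tau\mapsto\dim_A\mu_\tau$ is finite and $1$-Lipschitz. Taking $x=x_j$ and the range $I_j$ gives $\dim_A\mu_\tau\ge\tau\zeta/6$. As $\mu_0=\mu$, the value $D$ is taken.
\end{proof}

The next lemma will give the necessity of (P). It uses a maximal function argument of the kind familiar from the study of mean porous sets; compare \cite{KR,JJ}.

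\begin{lemma}\label{necessary}
Let $\mu$ have support $X$ and let $\dim_A\mu<t<\infty$. There is $c>0$, depending only on $\mu$ and $t$, such that the following holds. If $F$ is an $(\alpha,\eta)$-porous $(k,m)$-set, $y_0\in F$, $B=B(y_0,2^{-k+2})$ and $U=\bigcup_{y\in F}B(y,2^{-k-m-1})$, then
\[
\mu(U)\le e\,2^{-c\eta\alpha^tm}\mu(B).
\]
Consequently, $\dim_{\alpha,\eta}X\le\dim_A\mu-c\eta\alpha^t$.
\end{lemma}

\begin{proof}
Fix $t'$ with $\dim_A\mu<t'<t$. The implied constants below do not depend on $\alpha$ or $\eta$. For $k\le i<k+m$, let $A_if(w)$ be the $\mu$-average of $f$ over $B(w,3\cdot2^{-i})$, and let
\[
E_i=\{z:\alpha2^{-i-1}\le d(z,F)<2^{-i+1}\}\subseteq B.
\]
Suppose $y\in F$ and $w\in B(y,2^{-k-m-1})$. Halving the radii of the holes counted by $H_\alpha(F,y,2^{-i})$ gives disjoint subsets of $E_i\cap B(w,3\cdot2^{-i})$, each of measure $\gtrsim\alpha^{t'}\mu(B(w,3\cdot2^{-i}))$. Hence $\sum_iA_i1_{E_i}\gtrsim\alpha^{t'}\eta m$ on $U$. By Fubini's theorem and doubling,
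\[
\alpha^{t'}\eta m\,\mu(U)\lesssim\sum_i\int_UA_i1_{E_i}\,d\mu\lesssim\sum_i\int_{E_i}A_i1_U\,d\mu.
\]
A point lies in at most $3+\log_2(1/\alpha)\lesssim\alpha^{t'-t}$ of the sets $E_i$. The Hardy--Littlewood maximal operator $\mathcal{M}$ of a doubling measure is of weak type $(1,1)$ \cite[Theorem 2.2]{He}. Therefore
\begin{align*}
\alpha^t\eta m\,\mu(U)\lesssim\int_B\mathcal{M}1_U\,d\mu&\lesssim\int_0^1\min\Big(\mu(B),\frac{\mu(U)}\lambda\Big)\,d\lambda\\
&=\mu(U)\log\frac{e\mu(B)}{\mu(U)},
\end{align*}
which is the first assertion. The balls forming $U$ are disjoint, so for each $D>\dim_A\mu$ we have $\mu(U)\gtrsim\#F\cdot2^{-Dm}\mu(B)$. The second assertion follows.
\end{proof}

The hard part is the sufficiency of (P), since no loss in the exponent can be afforded. We proceed in three stages. We distribute mass on each tree of cubes, paying no attention to cubes which are close in $X$ but far apart in the tree. We then average over $\omega$, which makes neighbouring masses comparable but destroys additivity. Finally, we restore additivity at the cost of a single multiplicative constant. Some further terminology is needed.

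\begin{notation}
A \textbf{tree} of height $m\ge1$ consists of a cube $o$ of level at most $n-m$, together with $m$ generations of its descendants, for any choice of $\omega$ and $n$. The cubes of the last generation are its \textbf{leaves}. We write $|v|$ for the generation of a vertex $v$, with $|o|=0$, and $v\prec y$ if $v$ is a strict ancestor of $y$. For a set $F$ of leaves and $i\ge1$, let $h_i(F,v)$ be the number of vertices $i$ generations below $v$ which contain no leaf from $F$. This is $0$ if $|v|+i>m$, and it can only increase when $F$ is replaced by a subset.

A sequence $(A_m)$ has \textbf{growth at most $s$} if for each $\varepsilon>0$ there is $C_\varepsilon$ with $A_m\le C_\varepsilon\delta^{-(s+\varepsilon)m}$ for all $m$. An example is $L_m$, the largest number of leaves in a tree of height $m$.
\end{notation}

\begin{lemma}\label{weighted}
Assume (P). There are $\gamma_i>0$ such that $\sum_{i\ge1}\gamma_iL_i\le1$, the sequence $(1/\gamma_i)$ has growth at most $s$, and the following holds. Put
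\[
p_l(F,v)=\sum_{i=1}^l\gamma_ih_i(F,v)\in[0,1],\qquad W_l(F,y)=\exp\Big(\sum_{v\prec y}p_l(F,v)\Big),
\]
and let $Z_l(m)$ be the supremum of $\sum_{y\in F}W_l(F,y)$ over all trees of height $m$ and all sets $F$ of leaves. Then, for each fixed $l$, the sequence $(Z_l(m))_m$ has growth at most $s$.
\end{lemma}

\begin{proof}
We may assume $c_t\le1$ in \eqref{P}. Choose $t_i>s$ tending to $s$ so slowly that $i^{-1}\log c_{t_i}\to0$. Put $\alpha_i=\delta^i/12$ and $\beta_i=c_{t_i}\alpha_i^{t_i}\le1$. Then $(1/\beta_i)$ has growth at most $s$.

Fix $i$. Take a tree of height $m$ whose root has level $k$, and a set $F$ of leaves. Let $m'=7m+2$ and $\sigma_i(y)=\sum_{v\prec y}h_i(F,v)\le L_im$. By Property (ii), the centres of any nonempty subset of $F$ form a $(7k-2,m')$-set. Suppose $v\prec y$ has level $k'$, and let $\rho=4\delta^{k'}=2^{-(7k'-2)}$. Each cube counted by $h_i(F,v)$ contains a ball of radius $\frac13\delta^{k'+i}=\alpha_i\rho$. These balls are disjoint, are centred in $B(x_y,\rho)$, and miss the centres of the members of $F$.

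Given $\varepsilon>0$, divide $F$ into the sets
\[
F_r=\{y\in F:r\varepsilon m'\le\sigma_i(y)<(r+1)\varepsilon m'\},\qquad r=0,1,\dots,\lfloor L_i/\varepsilon\rfloor.
\]
By the preceding paragraph, if $r\ge1$ and $F_r$ is nonempty, then its centres form an $(\alpha_i,r\varepsilon)$-porous $(7k-2,m')$-set. So if $m$ is large, depending only on $i$ and $\varepsilon$, then \eqref{P} gives
\[
\#F_r\le2^{(s+\varepsilon-\beta_ir\varepsilon)m'}.
\]
For $r=0$ this holds by the definition of $s$. Thus, for large $m$,
\begin{equation}\label{onesize}
\sum_{y\in F}2^{\beta_i\sigma_i(y)}\le(1+L_i/\varepsilon)\,2^{(s+2\varepsilon)m'}.
\end{equation}
Now take $\gamma_i=\min(\beta_i\log2,1/L_i)/(i(i+1))$. As $\sum_i1/(i(i+1))=1$, we have
\[
W_l(F,y)\le\max_{i\le l}2^{\beta_i\sigma_i(y)}\le\sum_{i\le l}2^{\beta_i\sigma_i(y)},
\]
and the lemma follows from \eqref{onesize} and the trivial bound $Z_l(m)\le L_me^m$.
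\end{proof}

A \textbf{mass distribution} on a tree is a positive function $\nu$ on the leaves, extended additively to all vertices. Given integers $1=m_0<m_1<\dots<m_j$, each dividing the next, we call $\nu$ \textbf{$j$-regular} if
\[
\nu(u)\ge\delta^{(s+1/i)m_i}\,\nu(v)
\]
whenever $1\le i\le j$, $|v|$ is a multiple of $m_i$, and $u$ is $m_i$ generations below $v$. The following lemma is the heart of the proof.

\begin{lemma}\label{trees}
Assume (P). There is an infinite sequence $1=m_0<m_1<\cdots$, each term dividing the next, such that for every $j$, every tree whose height is a multiple of $m_j$ carries a $j$-regular mass distribution.
\end{lemma}

\begin{proof}
Write $V_j=W_{m_j}^{\,1-2^{-j}}$. We choose the $m_j$ inductively so that a stronger statement holds: for every tree whose height is a multiple of $m_j$, and every positive function $f$ on its leaves, there is a $j$-regular $\nu$ with $\nu\ge f$ on the leaves and
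\begin{equation}\label{IH}
\nu(o)\le\max_F\sum_{y\in F}f(y)V_j(F,y),
\end{equation}
the maximum being over all sets of leaves. For $j=0$, take $\nu=f$.

Assume the statement for $j$, and put $l=m_j$ and $\kappa=2^{-j-1}$. By Lemma \ref{weighted},
\[
K(m)=\max_{1\le r\le m}\gamma_r^{-1}\Big(1+\max_{1\le i\le l}Z_l(m-r+i)\Big)
\]
has growth at most $s$. So we can choose a multiple $m=m_{j+1}>l$ of $l$ such that
\[
a:=\delta^{(s+1/(j+1))m}\quad\text{satisfies}\quad aK(m)\le\kappa/2.
\]

First consider a tree of height exactly $m$. Scale $f$ so that
\[
\max_F\sum_{y\in F}f(y)V_{j+1}(F,y)=1.
\]
The induction hypothesis, applied to $\max(f,a)$, gives a $j$-regular $\nu\ge\max(f,a)$ and a set $F$ of leaves such that
\begin{equation}\label{split}
\nu(o)\le\sum_{y\in F_1}f(y)V_j(F,y)+a\sum_{y\in F\setminus F_1}W_l(F,y),
\end{equation}
where $F_1=\{y\in F:f(y)\ge a\}$. It is enough to show that $\nu(o)\le1$. Indeed, this is \eqref{IH} for $j+1$, and it gives $\nu(y)\ge a\ge a\nu(o)$ for every leaf, so that $\nu$ is $(j+1)$-regular.

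Let $p=p_m(F_1,o)\in[0,1]$. For $y\in F_1$ we have both $W_m(F_1,y)\ge W_l(F,y)$ and $W_m(F_1,y)\ge e^p$. Hence $V_{j+1}(F_1,y)\ge e^{\kappa p}V_j(F,y)$, and the first sum in \eqref{split} is at most $e^{-\kappa p}$.

For the second sum, telescoping and the inequality $e^x-1\le xe^x$ give
\[
W_l(F,y)-1\le\sum_{v\prec y}p_l(F,v)\exp\Big(\sum_{v\preceq w\prec y}p_l(F,w)\Big).
\]
For fixed $v$, the sum of the exponentials over the $y\in F$ below $v$ is at most $Z_l(m-|v|)$. Also $\#(F\setminus F_1)\le h_m(F_1,o)$, and for $i\le r\le m$,
\[
\sum_{|v|=r-i}h_i(F,v)=h_r(F,o)\le h_r(F_1,o).
\]
Using $W_l\ge1$ and $\sum_i\gamma_i\le1$, we obtain
\begin{align*}
\sum_{y\in F\setminus F_1}W_l(F,y)&\le h_m(F_1,o)+\sum_{|v|<m}p_l(F,v)Z_l(m-|v|)\\
&\le h_m(F_1,o)+\sum_{r=1}^mh_r(F_1,o)\sum_{i=1}^{\min(l,r)}\gamma_iZ_l(m-r+i)\\
&\le K(m)\sum_{r=1}^m\gamma_rh_r(F_1,o)=K(m)\,p.
\end{align*}
Thus $\nu(o)\le e^{-\kappa p}+\kappa p/2\le1$, as required.

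Greater heights follow by induction on the number of blocks of $m$ generations. For each vertex $u$ with $|u|=m$, take a $(j+1)$-regular $\nu_u\ge f$ on the tree below $u$ satisfying \eqref{IH} for $j+1$, with maximizing set $F_u$. Apply the case just proved to the top $m$ generations and the function $u\mapsto\nu_u(u)$, to obtain $\nu'$ and a maximizing set $F'$. Below $u$, define $\nu=(\nu'(u)/\nu_u(u))\nu_u$. Then $\nu\ge f$ and $\nu$ is $(j+1)$-regular. Let $F=\bigcup_{u\in F'}F_u$. A vertex of the top tree which contains no member of $F'$ contains no member of $F$, and below $u\in F'$ the sets $F$ and $F_u$ agree. Therefore
\[
\nu(o)\le\sum_{u\in F'}\sum_{y\in F_u}f(y)V_{j+1}(F',u)V_{j+1}(F_u,y)\le\sum_{y\in F}f(y)V_{j+1}(F,y).\qedhere
\]
\end{proof}

To pass from the trees to $X$ we use an intermediate object. A \textbf{gauge} is a function $g:X\times\mathbb{Z}\to(0,\infty)$ with the following two properties.

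(G1) $g(z,k)\approx g(z,k+1)$, and $g(z,k)\approx g(z',k)$ whenever $d(z,z')\le\delta^{k-1}$.

(G2) $\sum_rg(z_r,k_r)\lesssim g(z,k)$ for every finite family of pairwise disjoint balls $B(z_r,3\delta^{k_r})$ with $k_r\ge k$ and $z_r\in B(z,2\delta^k)$.

\begin{lemma}\label{average}
Assume (P), and let $(m_i)$ be as in Lemma \ref{trees}. There is a gauge $g$ such that, for all $z\in X$, $k\in\mathbb{Z}$ and $i,m\ge1$,
\begin{equation}\label{ratio}
1\le\frac{g(z,k)}{g(z,k+m)}\le\delta^{-(s+1/i)(m+2m_i)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j\ge1$ and use the random cubes with finest level $n=m_j$. On each tree of height $2n$ rooted at level $-n$, place a $j$-regular mass distribution of total mass $1$. We let this choice depend only on the tree as a finite graph labelled by centres. For $|k|\le n$, let $\nu_\omega(z,k)$ be the mass of the level $k$ cube containing $z$. It depends on finitely many coordinates of $\omega$. Define
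\[
g_j(z,k)=\exp\mathbb{E}\log\nu_\omega(z,k).
\]
We check the required inequalities for levels in $[-n,n]$, with constants independent of $j$.

For $1\le i\le j$, a descending path of length $m$ in one of these trees extends to a path of length at most $m+2m_i$ which begins and ends at generations divisible by $m_i$. So \eqref{ratio} holds for $\nu_\omega$, and hence for $g_j$, when $i\le j$. In particular, the ratio of the mass of a parent to that of a child is at most $A=\delta^{-(s+1)(1+2m_1)}$. This gives the first half of (G1).

Suppose $d(z,z')\le\delta^{k-1}$, and let $\Lambda$ be the number of levels in $[-n,k]$ at which $z$ and $z'$ lie in different cubes. Lemma \ref{coalesce} gives $\mathbb{E}\Lambda\le1+1/q$. Let $b$ be the mass of the finest cube of level in $[-n,k]$ containing both points, or $b=1$ if there is none. Both $\nu_\omega(z,k)$ and $\nu_\omega(z',k)$ lie in $[A^{-\Lambda}b,b]$. Thus
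\[
|\log g_j(z,k)-\log g_j(z',k)|\le(1+1/q)\log A,
\]
which completes (G1).

For a family as in (G2), the cubes of level $k_r$ containing the points $z_r$ are pairwise disjoint, by Property (ii). By (G1) and Jensen's inequality,
\[
\sum_r\frac{g_j(z_r,k_r)}{g_j(z,k)}\lesssim\sum_r\frac{g_j(z_r,k_r)}{g_j(z_r,k)}\le\mathbb{E}\sum_r\frac{\nu_\omega(z_r,k_r)}{\nu_\omega(z_r,k)}.
\]
The points $z_r$ in any one cube of level $k$ contribute at most $1$ to the last sum, and boundedly many such cubes meet $B(z,2\delta^k)$. This proves (G2).

By (G1), for fixed $(z,k)$ and all large $j$, the numbers $g_j(z,k)/g_j(x_0,0)$ lie in a compact subset of $(0,\infty)$. Let $g(z,k)$ be their limit along a fixed free ultrafilter on $\mathbb{N}$. Each of the required inequalities involves finitely many values, so it passes to $g$.
\end{proof}

\begin{lemma}\label{gauge}
For every gauge $g$ there is a measure $\mu$ with support $X$ such that
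\begin{equation}\label{dominated}
\mu(B(z,\delta^k))\lesssim\frac{g(z,k)}{g(z,l)}\,\mu(B(z,\delta^l))\qquad\text{for all }z\in X\text{ and }k\le l.
\end{equation}
\end{lemma}

\begin{proof}
Fix any $\omega$ and $n$, and consider the cubes with levels in $[-n,n]$. All constants will be independent of $n$. For $Q$ of level $k$, write $g(Q)=g(x_Q,k)$. Starting from level $n$, define
\[
G(Q)=\max\Big(g(Q),\sum_{Q'}G(Q')\Big),\qquad\lambda(Q)=G(Q)-\sum_{Q'}G(Q')\ge0,
\]
where the sums are over the children of $Q$ and are empty at level $n$. Then $G(Q)$ is the sum of $\lambda$ over $Q$ and all its descendants. It is also the sum of $g$ over some family of disjoint subcubes of $Q$. A cube $Q'$ of level $k'$ contains $B(x_{Q'},3\delta^{k'+1})$, so (G1) and (G2) give $G(Q)\approx g(Q)$.

Working from level $n$ to level $-n$, we will choose for each cube $Q$ of level $k$ a measure $\sigma_Q$ of mass $\lambda(Q)$ concentrated on $B(x_Q,\delta^k)$. Let $\mu_k$ be the sum of the $\sigma_Q$ over all cubes of level at least $k$. However these are chosen, a cube $Q$ of level $k$ and its descendants together contribute mass $G(Q)$ to $\mu_k$, all of it in $B(x_Q,\frac73\delta^k)$. This ball lies in $B(z,4\delta^k)$ if $z\in Q$, and boundedly many such balls meet $B(z,4\delta^k)$. So, by (G1),
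\begin{equation}\label{star}
\mu_k(B(z,4\delta^k))\approx g(z,k)\qquad\text{for all }z\in X.
\end{equation}

At level $n$, let $\sigma_Q$ be a point mass at $x_Q$. Suppose $\mu_{k+1}$ is defined and $Q$ has level $k$. Put $\phi_Q(z)=(1-\delta^{-k}d(z,x_Q))_+$. By \eqref{star} at level $k+1$,
\[
\int\phi_Q\,d\mu_{k+1}\ge\tfrac12\mu_{k+1}(B(x_Q,4\delta^{k+1}))\gtrsim g(Q)\gtrsim\lambda(Q).
\]
We can therefore take $\sigma_Q=b_Q\phi_Q\mu_{k+1}$ with $0\le b_Q\lesssim1$. Then $\mu_k=(1+u_k)\mu_{k+1}$, where $u_k=\sum_Qb_Q\phi_Q$, summed over the cubes of level $k$. The supports of the $\phi_Q$ have bounded overlap, so the nonnegative function $u_k$ is $C\delta^{-k}$-Lipschitz.

Put $\mu^{(n)}=\mu_{-n}$. Then $\mu^{(n)}=w_k\mu_k$, where $w_k=\prod_{-n\le i<k}(1+u_i)$. The Lipschitz constant of $\log w_k$ is at most $C\sum_{i<k}\delta^{-i}\lesssim\delta^{-k}$, so \eqref{star} gives
\[
\mu^{(n)}(B(z,4\delta^k))\approx w_k(z)g(z,k).
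\]
Since $w_k(z)$ is nondecreasing in $k$, we conclude that for $-n\le k\le l<n$,
\begin{equation}\label{finite}
\mu^{(n)}(B(z,4\delta^k))\lesssim\frac{g(z,k)}{g(z,l)}\,\mu^{(n)}(B(z,4\delta^{l+1})).
\end{equation}

Rescale so that $\mu^{(n)}(B(x_0,1))=1$. By \eqref{finite}, the masses of each bounded set stay bounded as $n\to\infty$. Closed balls are compact, so a subsequence converges vaguely to a nonzero measure $\mu$. The closure of $B(z,4\delta^{l+1})$ lies in $B(z,\delta^l)$, so \eqref{finite} yields \eqref{dominated}. Finally, \eqref{dominated} shows that no ball has measure zero.
\end{proof}

We can now assemble the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
If $s\in\mathcal{A}(X)$, then (P) holds by Lemma \ref{necessary}. Conversely, assume (P) and apply Lemma \ref{gauge} to the gauge of Lemma \ref{average}. By \eqref{ratio} and \eqref{dominated}, the resulting measure has $\dim_A\mu\le s+1/i$ for every $i$. So $\dim_A\mu=s$, by \eqref{VK}.

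Next we check that $\infty\in\mathcal{A}(X)$. As $X$ is separable, it is the support of a finite measure $\nu$. If $X$ has an accumulation point $z$, add a unit point mass at $z$. As $x\to z$ with $r=d(x,z)>0$, the mass of $B(x,r)$ tends to $0$ while that of $B(x,2r)$ is at least $1$, so the new measure is not doubling. If $X$ has no accumulation point, it is unbounded. As $r=d(x,x_0)/2\to\infty$, we have $\nu(B(x,r))\to0$ and $\nu(B(x,4r))\to\nu(X)$, so $\nu$ itself is not doubling.

Suppose $\zeta(X)=0$, and let $\mu$ be any doubling measure with support $X$, with doubling constant $C$. Such measures exist by \eqref{VK}. If $i$ is not occupied at $x$, then $B(x,2^{-i})=B(x,2^{-i-1})$. Hence $\mu(B(x,2^{-k}))\le C^{o(m)}\mu(B(x,2^{-k-m}))$, uniformly in $x$ and $k$. Thus $\dim_A\mu=0$, so $s=0$ and $\mathcal{A}(X)=\{0,\infty\}$.

If $\zeta(X)>0$, then $(s,\infty]\subseteq\mathcal{A}(X)\subseteq[s,\infty]$ by Lemma \ref{tilt} and \eqref{VK}, and the first paragraph decides the endpoint. By Example \ref{zero}, (P) can then hold only if $s>0$.
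\end{proof}

\begin{remark}
Suppose $\dim_AX$ is attained by a measure. Then $\dim_AY$ is attained for every nonempty closed $Y\subseteq X$ with $\dim_AY=\dim_AX$. Indeed, halving the radii of disjoint holes in $Y$ gives disjoint holes in $X$, so $\dim_{\alpha,\eta}Y\le\dim_{\alpha/2,\eta}X$ and $Y$ inherits (P).
\end{remark}

All three cases of the theorem occur for compact subsets of $\mathbb{R}$: consider $\{0\}\cup\{2^{-2^n}:n\in\mathbb{N}\}$ (as in \cite{HMZ}), the interval $[0,1]$, and Example \ref{zero}. The simplest way for (P) to fail is that $\dim_{\alpha,\eta}X=s$ for some $\alpha$ and $\eta$. One might expect this to be the only obstruction. It is not, and in fact the exponent of $\alpha$ in \eqref{P} matters.

To show this we use Cantor sets of the following form. Start from $[0,1]$. Divide each interval of generation $n$ into $16$ equal closed intervals, and keep as its children the first, third, fifth and so on, at most seven in all. In the limit set $X$, the ball $B(x,16^{-n})$ is the part of $X$ in the generation $n$ interval containing $x$. So all our dimensions can be computed from the construction intervals. We need a standard computation with Hellinger sums.

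\begin{lemma}\label{hellinger}
Let $\mu,\nu$ be probability measures whose support is such a set $X$. Suppose there are $m\in\mathbb{N}$ and $b>0$ such that every construction interval $I$ has a descendant $J$, $m$ generations below it, with
\[
\Big|\frac{\mu(J)}{\mu(I)}-\frac{\nu(J)}{\nu(I)}\Big|\ge b.
\]
Then there is $\theta<1$ such that, for each multiple $n$ of $m$, there are intervals $I,I'$ of generation $n$ with $\mu(I)\le\theta^n\nu(I)$ and $\nu(I')\le\theta^n\mu(I')$.
\end{lemma}

\begin{proof}
If two probability vectors $(a_J)$ and $(a'_J)$ differ by at least $b$ in some entry, then
\[
\sum_J\sqrt{a_Ja'_J}=1-\frac12\sum_J\Big(\sqrt{a_J}-\sqrt{a'_J}\Big)^2\le1-\frac{b^2}8.
\]
Iterating, the sum of $\sqrt{\mu(I)\nu(I)}$ over generation $n$ is at most $(1-b^2/8)^{n/m}$. This sum is both the $\nu$-mean of $\sqrt{\mu(I)/\nu(I)}$ and the $\mu$-mean of $\sqrt{\nu(I)/\mu(I)}$. Take $\theta=(1-b^2/8)^{2/m}$.
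\end{proof}

\begin{proposition}
There is a compact $X\subseteq\mathbb{R}$ such that \eqref{P} holds for all sufficiently large $t$, but $\mathcal{A}(X)=(\dim_AX,\infty]$.
\end{proposition}

\begin{proof}
Each interval $I$ is given a type $k(I)\ge0$, with $[0,1]$ of type $0$. An interval of type $0$ has four children of type $0$ and two of type $1$. An interval of type $k\ge1$ has two children of type $k-1$ and two of type $k+1$. The formula $\nu(I)=5^{-n}2^{-k(I)}$, for $I$ of generation $n$, is additive and defines a doubling probability measure with support $X$.

The sum of $2^{k(J)}$ over the children of an interval of type $k$ is at most $5\cdot2^k+3\cdot2^{-k}$, while the sum of $2^{-k(J)}$ equals $5\cdot2^{-k}$. By induction, the sum of $2^{k(J)}$ over the descendants $n$ generations below $I$ is at most $(n+1)5^n2^{k(I)}$. By the Cauchy--Schwarz inequality, any family $\mathcal{F}$ of these descendants satisfies
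\begin{equation}\label{CS}
(\#\mathcal{F})^2\le\sum_{J\in\mathcal{F}}2^{k(J)}\sum_{J\in\mathcal{F}}2^{-k(J)}\le(n+1)5^{2n}\,\frac{\nu(\bigcup\mathcal{F})}{\nu(I)}.
\end{equation}
Generation $n$ has at least $5^n$ intervals, since each has mass at most $5^{-n}$. Together with \eqref{CS}, this gives $s=\log5/\log16$.

Let $t>\dim_A\nu$, and let $F,U,B,c$ be as in Lemma \ref{necessary} for the measure $\nu$. We can choose an interval $I\supseteq B$ and $n\le m/4+O(1)$ so that $U$ contains the traces on $X$ of $\#F$ intervals $n$ generations below $I$. Then \eqref{CS} and that lemma give $\dim_{\alpha,\eta}X\le s-\frac c2\eta\alpha^t$.

Finally, suppose a probability measure $\mu$ with support $X$ has $\dim_A\mu=s$. Then $\mu(J)/\mu(I)\gtrsim6^{-m}$ whenever $J$ is $m$ generations below $I$. Fix $m$ so large that this ratio is always at least $2\cdot10^{-m}$. Every $I$ has such a descendant of type $k(I)+m$, and for it $\nu(J)/\nu(I)=10^{-m}$. Lemma \ref{hellinger} gives intervals of arbitrarily large generation $n$ with $\mu(I)\le(\theta/5)^n$. So $\dim_A\mu>s$, a contradiction. As $s>0$, Theorem \ref{main} gives $\mathcal{A}(X)=(s,\infty]$.
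\end{proof}

\section{Lower Assouad Dimension}

Suomala \cite{Su} showed that every value in $(0,\dim_LX)$ is the lower dimension of a measure with support $X$. The two dimensions can also be prescribed together, as was proved for compact subsets of $\mathbb{R}$ in \cite{HMZ}.

\begin{theorem}\label{joint}
Let $X$ be an infinite, complete, doubling metric space, and let $\mu$ have support $X$. If
\[
0<D_0\le\dim_L\mu\le\dim_A\mu\le D_1<\infty,
\]
then there is a measure $\nu$ with support $X$, $\dim_L\nu=D_0$ and $\dim_A\nu=D_1$. In particular, such a $\nu$ exists whenever $0<D_0<\dim_LX\le\dim_AX<D_1<\infty$.
\end{theorem}

\begin{proof}
Choose $\varphi:(0,\infty)\to(0,\infty)$ so that $\log\varphi(r)$ is a continuous, piecewise linear function of $\log r$ with slopes $D_0$ and $D_1$, each slope occurring on arbitrarily long intervals as $r\to0$. Put $w(r)=\varphi(r)/\mu(B(x_0,r))$. Then $w(r)\approx w(r')$ when $r\approx r'$. Since $\dim_L\mu>0$, the measure $\mu$ has no atoms, and we may define $\nu=w(d(\cdot,x_0))\mu$. We claim that for $x\in X$, $\rho=d(x,x_0)$ and $0<r<\diam X$,
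\begin{equation}\label{profile}
\nu(B(x,r))\approx\begin{cases}w(\rho)\mu(B(x,r))&\text{if }r\le\rho,\\ \varphi(r)&\text{if }r\ge\rho.\end{cases}
\end{equation}

This is clear for $r\le\rho/2$. Let $r>\rho/2$, so that $\mu(B(x,r))\approx\mu(B(x_0,r))$. Summing over dyadic annuli about $x_0$ gives
\[
\nu(B(x,r))\le\nu(B(x_0,4r))\lesssim\sum_{i\ge-2}\varphi(2^{-i}r)\lesssim\varphi(r).
\]
Since $\dim_L\mu>0$, there is a constant $A$ such that $B(x,r)\setminus B(x_0,r/A)$ has at least half the $\mu$-mass of $B(x,r)$. On this set the density is comparable to $w(r)$, so $\nu(B(x,r))\gtrsim\varphi(r)$. The two expressions in \eqref{profile} are comparable when $r\approx\rho$, and the claim follows.

Splitting a range of radii at $\rho$, we see from \eqref{profile} that $\dim_L\nu\ge D_0$ and $\dim_A\nu\le D_1$. Taking $x=x_0$ gives equality in both. For the last assertion, Bylund and Gudayol \cite[Theorem 9]{BG} (see also \cite[Section 1]{KL}) provide a measure with support $X$ and $D_0<\dim_L\mu\le\dim_A\mu<D_1$.
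\end{proof}

K\"aenm\"aki and Lehrb\"ack \cite{KL} asked whether there is a space on which no measure attains the lower dimension. There is one, even in the line.

\begin{proposition}
There is a compact $X\subseteq\mathbb{R}$ such that $\dim_L\mu<\dim_LX$ for every measure $\mu$ with support $X$.
\end{proposition}

\begin{proof}
We use a Cantor set of the form described before Lemma \ref{hellinger}, with $[0,1]$ of type $0$. An interval of type $0$ now has three children of type $0$ and one of type $1$. An interval of type $k\ge1$ has six children of type $k-1$ and one of type $k+1$. The formula $\nu(I)=5^{-n}2^{k(I)}$, for $I$ of generation $n$, defines a probability measure with support $X$. In particular, generation $n$ has at most $5^n$ intervals.

Let $b=6/5$. The $\nu$-average of $b^{k(J)}$ over the children of an interval of type $k$ is at most $0.98\,b^k+0.1$. So its $\nu$-average over the descendants $J$ lying $n$ generations below $I$ is at most $b^{k(I)}+5\le6b^{k(I)}<b^{k(I)+10}$. By Jensen's inequality, the average of $k(J)-k(I)$ is at most $10$. The number of these descendants is the average of $\nu(I)/\nu(J)=5^n2^{k(I)-k(J)}$, and by Jensen's inequality again this is at least $2^{-10}5^n$. Hence $\dim_LX=\log5/\log16$.

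Suppose a probability measure $\mu$ with support $X$ has $\dim_L\mu\ge\log5/\log16$. Then $\mu(J)/\mu(I)\lesssim4^{-m}$ whenever $J$ is $m$ generations below $I$. Fix $m$ so large that this ratio is always at most $\frac12(2/5)^m$. Every $I$ has such a descendant of type $k(I)+m$, and for it $\nu(J)/\nu(I)=(2/5)^m$. Lemma \ref{hellinger} gives intervals of arbitrarily large generation $n$ with $\mu(I')\ge\theta^{-n}\nu(I')\ge(5\theta)^{-n}$. This forces $\dim_L\mu<\log5/\log16$, a contradiction.
\end{proof}

\begin{remark}
Thus neither of the conditions $D_0<\dim_LX$ and $\dim_AX<D_1$ in the last assertion of Theorem \ref{joint} can be weakened to allow equality in general. Theorem \ref{main} says exactly when the upper dimension of a space is attained. We do not have a corresponding criterion for the lower dimension.
\end{remark}

\end{document}
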